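\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ee}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sub}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Operators with large singular lower order terms]
{Noncoercive elliptic operators with arbitrarily large singular lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study second order elliptic operators whose first order coefficient lies in the Marcinkiewicz space $L^{N,\infty}$, with no restriction on its size, on its distance to $L^\infty$ or on its divergence. For quasilinear equations with such a drift, we prove that all weak solutions are H\"older continuous outside one finite set, and we find the sharp bound for the number of its points. For the linear Dirichlet problem with such a convection term, we prove that the data admitting a finite energy solution are dense in a subspace of finite codimension, for which we give a bound of optimal order. Finally, in Lipschitz domains this problem is shown to have a unique duality solution for every datum, and the solutions of the approximating problems converge to it.
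\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a bounded domain of $\R^N$, $N\ge3$. We fix a measurable matrix field $\HH$, not necessarily symmetric, and a vector field $E$ on $\Om$ such that, for some constants $0<\alpha\le\beta$, for a.e.\ $x$ and for all $\xi\in\R^N$,
\begin{equation}\label{hyp}
\langle\HH(x)\xi,\xi\rangle\ge\alpha|\xi|^2,\qquad |\HH(x)\xi|\le\beta|\xi|,\qquad b:=|E|\in L^{N,\infty}(\Om).
\end{equation}
By the Sobolev inequality in Lorentz spaces, the mutually adjoint operators
\[
Lu=-\dv(\HH\nabla u+Eu),\qquad L^*v=-\dv(\HH^T\nabla v)+\langle E,\nabla v\rangle
\]
are bounded from $W^{1,2}_0(\Om)$ to $W^{-1,2}(\Om)$. For $\Phi\in W^{-1,2}(\Om)$ we are interested in the Dirichlet problem
\begin{equation}\label{Dir}
Lu=\Phi\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om .
\end{equation}
A solution in $W^{1,2}_0(\Om)$ is said to have finite energy.

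In general $L$ is not coercive, and its first order term is not a compact perturbation. If $b\in L^N$, or $b\in L^{N,q}$ with $q<\infty$, a finite energy solution always exists \cite{Dr,Bo1,Mo}. For $b\in L^{N,\infty}$ the relevant quantity is
\[
d:=\dist_{L^{N,\infty}}(b,L^\infty(\Om)).
\]
Farroni, Greco, Moscariello and Zecca \cite{FGMZ} proved existence for a class of quasilinear operators of $p$-Laplace type under a bound on $d$; see also \cite{GGM}. For $L$ their condition amounts to
\begin{equation}\label{small}
S_{N,2}\,d<\alpha,\qquad\text{where}\quad S_{N,p}=\frac{p}{(N-p)\,\omega_N^{1/N}}
\end{equation}
and $\omega_N$ is the volume of the unit ball. Without a bound of this kind existence can fail, because of the adjoint equation. In the unit ball, with $\HH=I$, $E=\gamma x/|x|^2$ and $\gamma>(N-2)/2$, the function $|x|^{2-N+\gamma}-1$ (or $\log|x|$, if $\gamma=N-2$) belongs to $\ker L^*$. It violates the maximum principle, and it may be unbounded.

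In view of this example, the theory of $L$ and $L^*$ has been developed under smallness assumptions \cite{FGMZ,GGM,Sak}, under a sign condition on $\dv E$ \cite{NU,FS,KT,CS}, or under a combination of the two \cite{KPT}. For large coefficients, solutions of infinite energy have been constructed in \cite{Bo2,BO}. However, entropy solutions are not unique (Example~\ref{ex3} below).

Our aim is to describe what happens when nothing is assumed beyond \eqref{hyp}. We begin with the adjoint equation, which we treat in quasilinear form. For $N\ge2$ and $1<p<N$ we consider weak solutions $v\in W^{1,p}_{\rm loc}(D)$, with $D\subset\Om$ open, of
\begin{equation}\label{eq}
-\dv A(x,v,\nabla v)=G(x,v,\nabla v).
\end{equation}
Here $A$ and $G$ are Carath\'eodory functions such that
\begin{equation}\label{str}
\begin{gathered}
\langle A(x,s,\xi),\xi\rangle\ge\alpha|\xi|^p,\qquad |A(x,s,\xi)|\le\beta|\xi|^{p-1},\\
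|G(x,s,\xi)|\le b(x)|\xi|^{p-1}.
\end{gathered}
\end{equation}
It turns out that the behaviour seen in the example can occur at finitely many points only.

\begin{theorem}\label{T1}
Let $0\le b\in L^{N,\infty}(\Om)$. There is a finite set $\Sigma\subset\overline\Om$, depending only on $b$, $\alpha$ and $p$, with
\begin{equation}\label{count}
\#\Sigma\le\Big(\frac{S_{N,p}\,d}{\alpha}\Big)^N,
\end{equation}
such that every weak solution $v$ of any equation \eqref{eq}--\eqref{str} has the following properties.
\begin{enumerate}
\item[(i)] $v$ is locally H\"older continuous in $D\setminus\Sigma$.
\item[(ii)] If $v\ge0$ in a ball $B_{4r}\subset D\setminus\Sigma$, then $\sup_{B_r}v\le C\inf_{B_r}v$.
\item[(iii)] If $v$ is locally bounded in $D$, then it is continuous in the whole of $D$.
\end{enumerate}
The H\"older exponent and $C$ depend only on $N$, $p$, $\beta/\alpha$ and $\|b\|_{N,\infty}/\alpha$.
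\end{theorem}

The bound \eqref{count} is sharp for every value of $\#\Sigma$ (Example~\ref{ex1}). Thus \eqref{small} is the first of a sequence of thresholds: it says that the right hand side of \eqref{count} is less than one. Finite singular sets under a weak-$L^3$ bound are known for the Navier--Stokes equations \cite{CWY,Ba}, where they come from $\ee$-regularity. Here $b$ need not be small, in the scale invariant sense, near the points outside $\Sigma$.

We now return to Problem \eqref{Dir}. In spite of the lack of compactness, the adjoint equation imposes only finitely many compatibility conditions on $\Phi$.

\begin{theorem}\label{T2}
Assume \eqref{hyp}. Then $L\colon W^{1,2}_0(\Om)\to W^{-1,2}(\Om)$ is injective and
\begin{equation}\label{clr}
\codim\overline{L(W^{1,2}_0(\Om))}=\dim\ker L^*\le C\Big(\frac d\alpha\Big)^N,\qquad C=C(N,\beta/\alpha).
\end{equation}
\end{theorem}

Injectivity is known, and the content of the theorem is \eqref{clr}. It has the form of the Cwikel--Lieb--Rozenblum bound, although $-\Delta-b^2$ may have infinitely many negative eigenvalues. The exponent $N$ is optimal in every domain, and the kernel can be infinite dimensional if $E$ only belongs to $L^q$ for all $q<N$ (Example~\ref{ex2}). The range of $L$ need not be closed (Example~\ref{ex3}).

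Our last result says that, once infinite energy is allowed, Problem \eqref{Dir} is well posed for every coefficient and every datum. We write $T_k$ for the truncation at levels $\pm k$.

\begin{theorem}\label{T3}
Assume \eqref{hyp} and let $\Om$ be a Lipschitz domain. For every $\Phi\in W^{-1,2}(\Om)$, Problem \eqref{Dir} has exactly one duality solution $u$. Moreover:
\begin{enumerate}
\item[(i)] Let $E_n$ be any bounded fields converging to $E$ in $L^q(\Om)$ for some $q>N-1$, let $\Phi_n\to\Phi$ in $W^{-1,2}(\Om)$, and let $u_n\in W^{1,2}_0(\Om)$ solve
\[
-\dv(\HH\nabla u_n+E_nu_n)=\Phi_n .
\]
Then the whole sequence $u_n$ converges to $u$ in measure, and $T_ku_n\rightharpoonup T_ku$ in $W^{1,2}_0(\Om)$ for every $k>0$.
\item[(ii)] $u$ is an entropy solution: for all $k>0$ and $\varphi\in W^{1,2}_0(\Om)\cap L^\infty(\Om)$,
\begin{equation}\label{entropy}
\int_\Om\langle\HH\nabla u+Eu,\nabla T_k(u-\varphi)\rangle\le\langle\Phi,T_k(u-\varphi)\rangle .
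\end{equation}
\item[(iii)] A finite energy solution exists if and only if $u\in W^{1,2}_0(\Om)$, and then it is $u$.
\end{enumerate}
\end{theorem}

Duality solutions are introduced in Definition~\ref{defdual}. The notion is that of Stampacchia \cite{St}, the test functions being those bounded solutions of the adjoint problem which have no strict extremum at the points of $\Sigma$. By (i), truncation and mollification of $E$ lead to the same solution. Theorems~\ref{T2} and~\ref{T3} rest on duality, and we make no claim of this kind for the quasilinear convection operators of \cite{FGMZ}.

\medskip

The main difficulty is that the maximum principle is not available. In Section~\ref{quant} we show that, wherever it fails, the integral of $b^N$ over $\{b\le t\}$ must grow like a definite multiple of $\log t$, for \emph{all} large $t$. This cost adds up over disjoint sets, which gives \eqref{count}. The computation uses the level set method of Talenti \cite{Ta}; see \cite{ALT} for its use with first order terms.

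In Section~\ref{proof1} we bound subsolutions on most spheres, and then use the maximum principle away from $\Sigma$. The idea of working where the drift is small and then applying the maximum principle is due to Safonov \cite{Saf}, for $b\in L^N$; see also \cite{NU}.

Theorem~\ref{T2} is proved in Section~\ref{compat}, by a counting argument in the spirit of Colding--Minicozzi \cite{CM} and Li \cite{Li}. Section~\ref{wp} contains the proof of Theorem~\ref{T3}.

\section{Preliminaries and examples}

\subsection{Notation and function spaces}
Dividing the equations by $\alpha$, \emph{we assume from now on that $\alpha=1$}. We extend $b$ and the functions of $W^{1,p}_0(\Om)$ by zero to $\R^N$. We put $p^*=Np/(N-p)$ and $\nu=p^*/p$. Suprema are essential suprema, inequalities on a sphere or on a Lipschitz boundary are meant in the sense of traces, and $\fint$ denotes the mean value.

Let $\kappa=\|b\|_{L^{N,\infty}(U)}=\sup_{t>0}t\,|U\cap\{b>t\}|^{1/N}$. For $1\le s<N$ the layer cake formula gives
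\begin{equation}\label{weak}
\int_{U\cap\{b>t\}}b^s\le\frac{N}{N-s}\,\kappa^Nt^{s-N},\qquad
\int_Ub^s\le\frac N{N-s}\,\kappa^s|U|^{1-s/N}.
\end{equation}
Since $\{b>t+\|g\|_\infty\}\subset\{|b-g|>t\}$ for bounded $g$, we also have
\begin{equation}\label{tail}
\limsup_{t\to\infty}\,t^N|\{b>t\}|\le d^N .
\end{equation}
Finally, the Sobolev inequality in Lorentz spaces \cite{Al} yields
\begin{equation}\label{hardy}
\|b\varphi\|_p\le S_{N,p}\|b\|_{N,\infty}\|\nabla\varphi\|_p,\qquad\varphi\in W^{1,p}(\R^N).
\end{equation}

\subsection{Subsolutions}
For an open set $D\subset\R^N$, let $\Sub(D)$ be the class of nonnegative $w\in W^{1,p}_{\rm loc}(D)$ for which there is a measurable field $a$ such that $\langle a,\nabla w\rangle\ge|\nabla w|^p$, $|a|\le\beta|\nabla w|^{p-1}$ and
\begin{equation}\label{sub}
\int\langle a,\nabla\varphi\rangle\le\int b\,|\nabla w|^{p-1}\varphi\qquad\text{for all }0\le\varphi\in C_0^\infty(D).
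\end{equation}
By \eqref{hardy}, every nonnegative $\varphi\in W^{1,p}(D)$ with compact support is allowed in \eqref{sub}. The class is stable under multiplication by positive constants. It is also stable under the change of variables $x\mapsto x_0+rx$, if $b$ is replaced by $rb(x_0+rx)$, which has the same $L^{N,\infty}$ quasinorm.

\begin{lemma}\label{Lsub}
Let $g\ge0$ be convex and Lipschitz on an interval containing the range of $v$.
\begin{enumerate}
\item[(i)] If $v$ solves \eqref{eq} in $D$, or if $v\in\Sub(D)$ and $g$ is nondecreasing, then $g(v)\in\Sub(D)$.
\item[(ii)] If $v\in W^{1,p}_0(\Om)$ solves \eqref{eq} in $\Om$, then $v_+$ and $|v|$ belong to $\Sub(\R^N)$.
\item[(iii)] If $w\in\Sub(D)$, $U\Subset D$ is a Lipschitz open set and $w\le k$ on $\partial U$, then $(w-k)_+\chi_U\in\Sub(\R^N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\gamma=|g'|^{p-2}g'$ is bounded and nondecreasing. Take uniformly bounded, nondecreasing Lipschitz functions $\gamma_j$ converging to $\gamma$ off a countable set. We test with $\gamma_j(v)\varphi$, drop the nonnegative term containing $\gamma_j'$, and let $j\to\infty$. Since $\nabla v=0$ a.e.\ on the preimage of a countable set, we get \eqref{sub} for $g(v)$, the field being $\gamma(v)$ times that of $v$. This proves (i). In (ii) we can take $\gamma_j(0)=0$, so that $\gamma_j(v)\varphi\in W^{1,p}_0(\Om)$ for every $\varphi\in C_0^\infty(\R^N)$. For (iii) we argue in the same way with the test functions $\min\{j(w-k)_+,1\}\chi_U\varphi$.
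\end{proof}

Let $w\in\Sub(D)$ and $0\le\eta\in C_0^\infty(D)$. Testing with $w\eta^p$ and using H\"older's inequality, we get
\begin{equation}\label{cacc}
\|\eta\nabla w\|_p\le\|(p\beta|\nabla\eta|+b\eta)\,w\|_p .
\end{equation}
If $\sup w<M'<\infty$, Lemma~\ref{Lsub} and the test function $(M'-w)^{1-p}\eta^p$ give
\begin{equation}\label{log}
z:=\log\frac{M'}{M'-w}\in\Sub(D),\qquad (p-1)\|\eta\nabla z\|_p\le\big\|\,p\beta|\nabla\eta|+b\eta\,\big\|_p .
\end{equation}

\subsection{Critical examples}
We first show that \eqref{count} cannot be improved.

\begin{example}\label{ex1}
Take distinct points $x_1,\dots,x_m$ on a line and $0<\gamma<(N-p)/p$, and put $v=\sum_i|x-x_i|^{-\gamma}$. The critical points of $v$ lie on the line, one between each two consecutive poles. Let $\Om$ be a large ball deprived of small closed balls around the critical points. Then $v\in W^{1,p}(\Om)$. The function $b=|\Delta_pv|/|\nabla v|^{p-1}$ is bounded away from the poles, and near $x_i$
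\[
b(x)=\frac{\lambda}{|x-x_i|}+O(1),\qquad \lambda=N-1-(p-1)(\gamma+1).
\]
Points have zero $p$-capacity, so $v$ solves in $\Om$ an equation of the form \eqref{eq}--\eqref{str} with $\alpha=1$, and it has $m$ singular points. On the other hand $d^N=m\,\omega_N\lambda^N$. Hence $(S_{N,p}\,d)^N\to m$ as $\gamma\uparrow(N-p)/p$. \qed
\end{example}

The next example concerns the exponent in \eqref{clr}.

\begin{example}\label{ex2}
In any domain $\Om$ take disjoint balls $B_{r_i}(x_i)\Subset\Om$, $i=1,\dots,m$. Let $\rho=(r_i/|x-x_i|)^N$ in $B_{r_i}(x_i)$ and $\rho=1$ elsewhere. For $\HH=I$ and $E=-\nabla\log\rho$ we have $d^N=m\,\omega_NN^N$, and $\rho L^*v=-\dv(\rho\nabla v)$ away from the centres.

Let $X\subset W^{1,2}_0(\Om)$ be the completion of $C_0^\infty(\Om\setminus\{x_1,\dots,x_m\})$ in the norm $(\int\rho|\nabla v|^2)^{1/2}$. Let $\zeta_i\in C_0^\infty(B_{r_i}(x_i))$ be equal to $1$ near $x_i$. The minimizer $v_i$ of $\int\rho|\nabla v|^2$ on $\zeta_i+X$ solves $L^*v_i=0$ off the centres, hence in $\Om$. By Hardy's inequality on rays, $\int\rho|x-x_i|^{-2}v^2<\infty$ for all $v\in X$. So no nontrivial combination of the $\zeta_i$ lies in $X$, and
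\[
\dim\ker L^*\ge m=\frac{d^N}{\omega_NN^N}.
\]
The same construction applies to infinitely many balls converging to a point, with $r_i\le2^{-i}$. It gives a field $E\in\bigcap_{q<N}L^q$ and infinitely many independent distributional solutions of $L^*v=0$ in $W^{1,2}_0(\Om)$. \qed
\end{example}

The last example explains the closure in Theorem~\ref{T2} and the need for a selection in Theorem~\ref{T3}.

\begin{example}\label{ex3}
Let $\Om$ be the unit ball, $\HH=I$, $E=\gamma x/|x|^2$ with $\gamma>0$, and $\Phi=1$. For $x\ne0$ the functions
\[
u_t=\frac{|x|^{-\gamma}-|x|^2}{N(\gamma+2)}-t\big(|x|^{-\gamma}-|x|^{2-N}\big)
\]
satisfy $\nabla u_t+Eu_t=-x/N+t(\gamma-N+2)\,x/|x|^N$.

Let $\gamma=(N-2)/2$. Then $\langle L^*v,v\rangle=\int(|\nabla v|^2-\gamma^2v^2/|x|^2)>0$ for $v\ne0$, because the constant in Hardy's inequality is not attained. So $L$ has dense range. By uniqueness, a finite energy solution would be radial, hence equal to $u_0$. As $u_0\notin W^{1,2}$, the range is not closed.

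Let $\gamma>N-2$ and $0\le t\le1/(N(\gamma+2))$. Then $u_t\to+\infty$ at the origin, so $T_k(u_t-\varphi)=k$ near it. The left hand side of \eqref{entropy} equals the right hand side minus $t(\gamma-N+2)N\omega_Nk$. Thus all these $u_t$ are entropy solutions. \qed
\end{example}

\subsection{Two elementary lemmas}

\begin{lemma}\label{Lrad}
There is an absolute constant $c_0\ge1$ with the following property. If $0\le f\in L^1(\R^N)$, then for all $s>0$ outside a set of measure at most $1/4$,
\[
\int_{B_\rho(x)}f\le c_0\,\rho\,\|f\|_1\qquad\text{whenever }|x|=s,\ \rho>0 .
\]
\end{lemma}

We call such radii \emph{good} for $f$.

\begin{proof}
The ball $B_\rho(x)$ lies in the shell $\{s-\rho<|y|<s+\rho\}$. So it is enough to apply the weak type maximal inequality on the line to $s\mapsto\int_{\partial B_s}f$.
\end{proof}

The second lemma is a simple form of the iteration of Kilpel\"ainen and Mal\'y \cite{KM}.

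\begin{lemma}\label{Lit}
Let $0<m\le p$, $\Lambda\ge1$, $e_j\ge0$, $r_j=2^{-j}R$ and $B^j=B_{r_j}(x)$. Let $x$ be a Lebesgue point of $0\le w\in L^p(B^0)$. Assume that for all $j\ge0$ and $k\ge0$
\[
\Big(\fint_{B^{j+1}}(w-k)_+^{m\nu}\Big)^{\frac1{m\nu}}\le\Lambda\Big(\fint_{B^j}(w-k)_+^m\Big)^{\frac1m}+e_j .
\]
Then $w(x)\le C\big(\fint_{B^0}w^m\big)^{1/m}+C\sum_je_j$, with $C=C(N,p,m,\Lambda)$.
\end{lemma}

\begin{proof}
We may assume $\sum e_j<\infty$. For $H>0$ define
\[
k_0=0,\qquad a_j=\Big(\fint_{B^j}(w-k_j)_+^m\Big)^{1/m},\qquad k_{j+1}=k_j+Ha_j .
\]
By Chebyshev's inequality, $|B^j\cap\{w>k_{j+1}\}|\le H^{-m}|B^j|$. H\"older's inequality and the assumption with $k=k_j$ give
\[
a_{j+1}\le(2^NH^{-m})^{\frac{\nu-1}{m\nu}}(\Lambda a_j+e_j)\le\tfrac12(a_j+e_j),
\]
if $H=H(N,p,m,\Lambda)$ is large. Hence $k_\infty:=H\sum a_j\le H(2a_0+\sum e_j)$. Since $\fint_{B^j}(w-k_\infty)_+^m\le a_j^m\to0$, we have $w(x)\le k_\infty$.
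\end{proof}

\section{A quantization result}\label{quant}

For an open set $U\subset\R^N$ we define
\[
\Theta(U)=\liminf_{t\to\infty}\frac1{N\log t}\int_{U\cap\{b\le t\}}b^N .
\]
This set function is monotone. Being a lower limit, it is superadditive on disjoint sets. Moreover $\int_{\{b\le t\}}b^N\le N\int_0^ts^{N-1}|\{b>s\}|\,ds$, so that \eqref{tail} gives $\Theta(\R^N)\le d^N$. We set
\[
\Sigma=\big\{x\in\R^N:\ \Theta(B_r(x))\ge S_{N,p}^{-N}\ \text{ for every }r>0\big\}\subset\overline\Om .
\]
Surrounding $m$ points of $\Sigma$ by disjoint balls we find $mS_{N,p}^{-N}\le d^N$, which is \eqref{count}. The reason for this definition is the following lemma.

\begin{lemma}\label{Lq}
Let $w\in\Sub(\R^N)$ have compact support and vanish a.e.\ outside $U$. If $w\not\equiv0$, then $\Theta(U)\ge S_{N,p}^{-N}$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $w$ and $b$, but not on $t$. Put $b_t=b\,\chi_{U\cap\{b\le t\}}$. By \eqref{weak} and H\"older's inequality, $\int_{\{b>t\}}b|\nabla w|^{p-1}\le C_0t^{1-N/p}$ for some $C_0>0$. For $k\ge0$ let
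\[
\mu(k)=|\{w>k\}|,\qquad P(k)=\int_{\{w>k\}}|\nabla w|^p,\qquad Q(k)=\int_{\{w>k\}}b_t^N,
\]
\[
F(k)=\int_{\{w>k\}}b_t|\nabla w|^{p-1}+C_0t^{1-N/p}.
\]
These functions are nonincreasing. Moreover $F$ is absolutely continuous, because $\nabla w=0$ a.e.\ on the preimage of a null set.

We test \eqref{sub} with $h^{-1}\min\{(w-k)_+,h\}$ and let $h\downarrow0$. For a.e.\ $k$ we get
\begin{equation}\label{q1}
-P'(k)\le\int_{\{w>k\}}b|\nabla w|^{p-1}\le F(k).
\end{equation}
H\"older's inequality on the sets $\{k<w\le k+h\}$ gives
\begin{equation}\label{q2}
-F'\le(-Q')^{\frac1N}(-P')^{1-\frac1p}(-\mu')^{\frac1p-\frac1N}.
\end{equation}
The coarea formula and the isoperimetric inequality give, as in \cite{Ta},
\begin{equation}\label{q3}
N\omega_N^{1/N}\mu^{1-\frac1N}\le-\frac{d}{dk}\int_{\{w>k\}}|\nabla w|\le(-P')^{\frac1p}(-\mu')^{1-\frac1p}.
\end{equation}
We multiply \eqref{q2} by \eqref{q3} and use \eqref{q1}. For a.e.\ $k$ with $\mu(k)>0$ this yields
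\[
N\omega_N^{1/N}\,\frac{-F'}{F}\le(-Q')^{\frac1N}\Big(\frac{-\mu'}{\mu}\Big)^{1-\frac1N}.
\]
Let $k_t=\inf\{k\ge0:\mu(k)\le t^{-N}\}$, which is positive for large $t$. Then $\mu>t^{-N}$ on $(0,k_t)$ and $\mu(k_t)\le t^{-N}$. Integrating over $(0,k_t)$ and using H\"older's inequality, we obtain
\begin{equation}\label{q4}
N\omega_N^{1/N}\log\frac{F(0)}{F(k_t)}\le\|b_t\|_N\,\big(N\log t+\log\mu(0)\big)^{1-\frac1N}.
\end{equation}
Since $b_t\le t$, we have
\[
F(k_t)\le t\,\mu(k_t)^{1/p}\|\nabla w\|_p^{p-1}+C_0t^{1-N/p}\le Ct^{1-N/p}.
\]
On the other hand $F(0)\ge\int b|\nabla w|^{p-1}$. This number is independent of $t$, and it is positive, as we see by testing \eqref{sub} with $w$. So the left hand side of \eqref{q4} is at least $S_{N,p}^{-1}\,N\log t-C$. We divide by $N\log t$ and let $t\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{proof1}

\subsection{Bounds on spheres}
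The following estimates hold whether or not the sets involved meet $\Sigma$. Part (b) will be needed in Sections~\ref{compat} and~\ref{wp}.

\begin{proposition}\label{Psph}
{\rm(a)} Let $w\in\Sub(B_2)\cap W^{1,p}(B_2)$ and $\|b\|_{L^{N,\infty}(B_2)}\le\kappa$. There is $s\in(1,3/2)$ such that
\[
w\le C\|w\|_{W^{1,p}(B_2)}\quad\text{on }\partial B_s,\qquad C=C(N,p,\beta,\kappa).
\]

{\rm(b)} Let $\mathcal A=\{3/4<|x|<7/4\}$, $w\in\Sub(\mathcal A)$ and $w\le1$. Let $q>N-1$, $q\ge p$ and $0<R\le1/4$. There is $s\in(1,3/2)$ such that, with $C=C(N,p,q,\beta)$,
\[
w\le C\Big(R^{-\frac Np}\|w\|_{L^p(\mathcal A)}+R^{1-\frac{N-1}q}\|b\|_{L^q(\mathcal A)}\Big)\quad\text{on }\partial B_s .
\]
\end{proposition}

\begin{proof}
In both cases we prove the bound at every Lebesgue point $x$ of $w$ such that $|x|\in(1,3/2)$ is good for a suitable $f$. This is enough, since these radii form a set of positive measure and, for a.e.\ $s$, the trace of $w$ on $\partial B_s$ is its restriction. We use the notation of Lemma~\ref{Lit}. For each $j$ we take $\eta\in C_0^\infty(B^j)$ with $0\le\eta\le1$, $\eta=1$ on $B^{j+1}$ and $|\nabla\eta|\le C/r_j$.

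(b) Take $f=b^q\chi_{\mathcal A}$. We apply \eqref{cacc} to $(w-k)_+\le1$ and use the Sobolev inequality. This gives the assumption of Lemma~\ref{Lit} with $m=p$ and
\[
e_j=Cr_j\Big(\fint_{B^j}b^q\Big)^{1/q}\le Cr_j^{1-\frac{N-1}q}\|b\|_{L^q(\mathcal A)} .
\]
The claim follows, since $q>N-1$.

(a) We normalize $\|w\|_{W^{1,p}(B_2)}=1$ and take $f=b^N\log^{-2}(e+b)\,\chi_{B_2}$. Summing over the sets $\{2^i<b\le2^{i+1}\}$ we see that $\|f\|_1\le C(N,\kappa)$. Put $t_j=r_j^{-2p^*}$. Since $|x|$ is good,
\begin{equation}\label{s1}
\delta_j^N:=\int_{B^j\cap\{b\le t_j\}}b^N\le Cr_j\log^2(e+t_j).
\end{equation}
Define $\ell\in(p,N)$ by $\frac1\ell=\frac1N+\frac1{2p^*}=\frac1p-\frac1{2p^*}$. By H\"older's inequality, the Sobolev inequality and \eqref{weak},
\begin{equation}\label{s2}
\int_{B_2\cap\{b>t_j\}}b\,|\nabla w|^{p-1}(w+1)^{\frac12}\le C\|b\|_{L^\ell(B_2\cap\{b>t_j\})}\le Ct_j^{-\frac N{2p^*}}=Cr_j^N .
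\end{equation}

Let $m=p-\frac12$. For $0<\ee<1$ put $y=(w-k)_++\ee\in\Sub(B_2)$ and $z=y^{m/p}$. Testing with $y^{1/2}\eta^p$ we get
\[
\frac12\int y^{-\frac12}|\nabla y|^p\eta^p\le\int(\eta|\nabla y|)^{p-1}y^{\frac12}\,(p\beta|\nabla\eta|+b\eta).
\]
Up to factors depending on $p$, we have $y^{-1/2}|\nabla y|^p=|\nabla z|^p$ and $|\nabla y|^{p-1}y^{1/2}=|\nabla z|^{p-1}z$. We estimate the term containing $b\chi_{\{b>t_j\}}$ by \eqref{s2}, and the other terms by Young's inequality. Together with the Sobolev and H\"older inequalities, this gives
\[
\|\eta z\|_{p^*}^p\le Cr_j^{-p}\int_{B^j}z^p+C\delta_j^p\,\|\eta z\|_{p^*}^p+Cr_j^N .
\]
By \eqref{s1} we can fix $R=R(N,p,\beta,\kappa)\le1/4$ so that $C\delta_j^p\le1/2$ for all $j$. Absorbing and letting $\ee\downarrow0$, we find
\[
\Big(\fint_{B^{j+1}}(w-k)_+^{m\nu}\Big)^{1/\nu}\le C\fint_{B^j}(w-k)_+^m+Cr_j^p .
\]
Lemma~\ref{Lit}, with $e_j=Cr_j^{p/m}$, now gives $w(x)\le C$.
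\end{proof}

\subsection{The maximum principle away from $\Sigma$}

\begin{proposition}\label{Pmax}
{\rm(i)} If $w\in\Sub(\R^N)$ has compact support disjoint from $\Sigma$, then $w\equiv0$.

{\rm(ii)} Let $w\in\Sub(D)$ and let $U\Subset D\setminus\Sigma$ be a Lipschitz open set. If $w\le k$ on $\partial U$, then $w\le k$ in $U$.

{\rm(iii)} If $B_{2r}\cap\Sigma=\emptyset$ and $w\in\Sub(B_{2r})\cap W^{1,p}(B_{2r})$, then
\begin{equation}\label{sup}
\sup_{B_r}w\le C\Big(\fint_{B_{2r}}\big(w^p+r^p|\nabla w|^p\big)\Big)^{1/p},\qquad C=C(N,p,\beta,\|b\|_{N,\infty}).
\end{equation}
\end{proposition}

\begin{proof}
We first prove \eqref{sup} for a ball with $\Theta(B_{2r})<S_{N,p}^{-N}$. Let $k$ be its right hand side. By Proposition~\ref{Psph}(a) and scaling, $w\le k$ on $\partial B_s$ for some $s\in(r,3r/2)$. Then $(w-k)_+\chi_{B_s}\in\Sub(\R^N)$ by Lemma~\ref{Lsub}(iii), and this function vanishes by Lemma~\ref{Lq}.

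Now let $w$ be as in (i). By the definition of $\Sigma$, its support is covered by finitely many balls $B_r$ of the above kind. Hence there is $C$ such that
\[
\sup z\le C\|z\|_{W^{1,p}(\R^N)}
\]
for every $z\in\Sub(\R^N)$ with the same support as $w$. In particular $M=\sup w<\infty$. For $M'>M$ take $z$ as in \eqref{log}, with $\eta=1$ on the support of $w$. By \eqref{log} and the Poincar\'e inequality, $\|z\|_{W^{1,p}}$ is bounded independently of $M'$. So $\log\frac{M'}{M'-M}$ stays bounded as $M'\downarrow M$, which forces $M=0$.

Statement (ii) follows from (i) and Lemma~\ref{Lsub}(iii). Statement (iii) follows from (ii) and Proposition~\ref{Psph}(a).
\end{proof}

\subsection{Harnack inequality and continuity}
We can now follow Moser's scheme. Let $D\cap\Sigma=\emptyset$ and $w\in\Sub(D)$. By \eqref{sup}, $w$ is locally bounded. We estimate the gradient in \eqref{sup} by \eqref{cacc}, and then use $\|bw\|_p\le\|b\|_\ell\|w\|_{2p^*}$ and \eqref{weak}, with $\ell<N$ as above. For $B_{3\rho}\subset D$ this gives
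\[
\sup_{B_\rho}w\le C\Big(\fint_{B_{3\rho}}w^{2p^*}\Big)^{1/(2p^*)}.
\]
Let $B_{2r}\Subset D$, $0<\sigma<2p^*$ and $r\le s<s'\le2r$. Covering $B_s$ by balls of radius $(s'-s)/3$ and using Young's inequality, we get
\[
\sup_{B_s}w\le\frac12\sup_{B_{s'}}w+C_\sigma(s'-s)^{-N/\sigma}\Big(\int_{B_{2r}}w^\sigma\Big)^{1/\sigma}.
\]
By the usual iteration \cite[Lemma 6.1]{Gi},
\begin{equation}\label{moser}
\sup_{B_r}w\le C_\sigma\Big(\fint_{B_{2r}}w^\sigma\Big)^{1/\sigma}.
\end{equation}

Let $v\ge0$ solve \eqref{eq} in a ball $B_{4r}$ disjoint from $\Sigma$. The structure \eqref{str} is preserved when $v$ is replaced by $c\pm v$, so we may assume $\inf v>0$. By Lemma~\ref{Lsub}, $v$ and $1/v$ belong to $\Sub(B_{4r})$. We apply \eqref{log} in $B_{3r}$ to $w=M'-v$, with $M'=\sup_{B_{3r}}v$. In view of \eqref{weak} we obtain
\[
\int_{B_\rho}|\nabla\log v|^p\le C\rho^{N-p}\qquad\text{for every ball }B_\rho\subset B_{2r}.
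\]
By the John--Nirenberg lemma, $\fint_{B_{2r}}v^\sigma\fint_{B_{2r}}v^{-\sigma}\le C$ for a small $\sigma>0$ depending only on $N,p,\beta,\|b\|_{N,\infty}$. Estimate \eqref{moser} for $v$ and $1/v$ gives statement (ii) of Theorem~\ref{T1}.

Every solution is locally bounded off $\Sigma$, because $|v|\in\Sub(D)$. So (i) follows from (ii) in the usual way.

For (iii) we argue as Gilbarg and Serrin \cite{GS}. Let $x_0\in\Sigma\cap D$. By (ii) and a chain of balls, a nonnegative solution $h$ in a punctured ball $B_{2s}(x_0)\setminus\{x_0\}$ disjoint from $\Sigma$ satisfies
\begin{equation}\label{hsph}
\max_{\partial B_s(x_0)}h\le C\min_{\partial B_s(x_0)}h,
\end{equation}
with $C$ independent of $s$. Let $l=\liminf_{x\to x_0}v(x)$ and $\ee>0$. The solution $v-l+\ee$ is positive near $x_0$, and it is less than $2\ee$ along a sequence tending to $x_0$. By \eqref{hsph} it is less than $2C\ee$ on a sequence of spheres shrinking to $x_0$. By Proposition~\ref{Pmax}(ii) the same bound holds between these spheres. Hence $v(x)\to l$ as $x\to x_0$, and Theorem~\ref{T1} is proved. \qed

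\section{The compatibility conditions}\label{compat}

From now on $p=2$ and $N\ge3$. The equation $L^*v=0$ is of the form \eqref{eq}--\eqref{str}.

\begin{proof}[Proof of Theorem \ref{T2}]
We recall the known proof of injectivity. If $Lu=0$, testing with $T_\delta u$ gives $\|\nabla T_\delta u\|_2\le\delta\|b\|_{L^2(\{0<|u|<\delta\})}$. By the Poincar\'e inequality,
\[
|\{|u|>\delta\}|^{1/2}\le C\|b\|_{L^2(\{0<|u|<\delta\})}\to0\qquad\text{as }\delta\downarrow0,
\]
so $u=0$. The closure of the range of $L$ is the annihilator of $\ker L^*$, and it remains to bound $\dim\ker L^*$.

If $v\in\ker L^*$, then $|v|\in\Sub(\R^N)$ by Lemma~\ref{Lsub}(ii). When $\Sigma=\emptyset$, Proposition~\ref{Pmax}(i) gives $v=0$. So we assume $\Sigma\ne\emptyset$, and in particular $d>0$. Let $q=N-\frac12$ and $\tau=(4c_0)^{-2}$. Let $\ee\in(0,1/8)$, to be chosen depending on $N$ and $\beta$. For $r>0$ we define a closed set and a seminorm on $\ker L^*$ by
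\[
G_r=\Big\{x\in\R^N:\ \dist(x,\Sigma)\ge4r,\ \int_{B_{4r}(x)}b^q\le\ee^qr^{1/2}\Big\},\qquad [v]_r=\sup_{G_r}|v| .
\]
By \eqref{sup} and the Sobolev inequality,
\begin{equation}\label{growth}
[v]_r\le C_b\,r^{1-N/2}\|\nabla v\|_2,
\end{equation}
where $C_b$ does not depend on $r$ or $v$. The constants $C$ and $C_1$ below depend only on $N$ and $\beta$.

\smallskip
\emph{Step 1: the complement of $G_r$ is small.} Let $Z$ be an $r/2$-separated subset of the closure of $\R^N\setminus G_r$. We claim that, for all small $r$,
\begin{equation}\label{net}
\#Z\le C\ee^{-N}d^N .
\end{equation}
At most $C\#\Sigma\le Cd^N$ points of $Z$ lie within distance $4r$ from $\Sigma$. Define $t=c(N)\ee/r$ by $t^q|B_{4r}|=\frac12\ee^qr^{1/2}$. Each remaining $x\in Z$ satisfies
\[
\int_{B_{4r}(x)\cap\{b>t\}}b^q\ge\tfrac12\ee^qr^{1/2},
\]
and these balls have bounded overlap. For small $r$, \eqref{tail} gives
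\[
\int_{\{b>t\}}b^q\le Cd^Nt^{-1/2}\le Cd^N\ee^{-1/2}r^{1/2}.
\]
This proves \eqref{net}. In particular $|\R^N\setminus G_r|\to0$ as $r\to0$.

\smallskip
\emph{Step 2: for $x\in G_r$ we have $\sup_{B_{2r}(x)}|v|\le[v]_{\tau r}$.} By scaling let $x=0$ and $r=1$. Let $s\in(2,3)$ be good for $b^q\chi_{B_4}$. If $|y|=s$, then $\dist(y,\Sigma)\ge1\ge4\tau$ and
\[
\int_{B_{4\tau}(y)}b^q\le4c_0\tau\,\ee^q=\ee^q\tau^{1/2}.
\]
So $\partial B_s\subset G_\tau$ for a set of radii of positive measure, and $|v|\le[v]_\tau$ on one of these spheres. Proposition~\ref{Pmax}(ii) gives the claim. In particular $[v]_r\le[v]_{\tau r}$.

\smallskip
\emph{Step 3: for $x\in G_r$, if $v$ satisfies at most $C\ee^{-N}$ suitable linear conditions, then}
\[
\sup_{B_r(x)}|v|\le C_1\ee\sup_{B_{2r}(x)}|v| .
\]
Again let $x=0$ and $r=1$, so that $\|b\|_{L^q(B_4)}\le\ee$. We normalize $\sup_{B_2}|v|=1$. By \eqref{cacc}, $\|\nabla v\|_{L^2(B_{15/8})}\le C$. Take a grid of cubes of diameter $\ee$, and require $v$ to have mean zero on each cube meeting $B_{7/4}$. The Poincar\'e inequality on these cubes gives $\|v\|_{L^2(B_{7/4})}\le C\ee$. By Proposition~\ref{Psph}(b) with $R=1/4$, we have $|v|\le C_1\ee$ on a sphere $\partial B_s$ with $1<s<3/2$. By Proposition~\ref{Pmax}(ii) the same bound holds in $B_1$.

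\smallskip
\emph{Step 4: for small $r$ there is a subspace $F_r\subset\ker L^*$, of codimension at most $n_0=C\ee^{-2N}d^N$, on which}
\begin{equation}\label{decay}
[v]_r\le C_1\ee\,[v]_{\tau r}.
\end{equation}
Let $Z$ be a maximal $r/2$-separated subset of $\partial G_r$, and let $k=\max_{x\in Z}\sup_{B_r(x)}|v|$. The function $(|v|-k)_+$ vanishes in a neighbourhood of $\partial G_r$. So its product with $\chi_{G_r}$ belongs to $\Sub(\R^N)$, and it has compact support disjoint from $\Sigma$. By Proposition~\ref{Pmax}(i), $[v]_r\le k$. We impose the conditions of Step 3 at every $x\in Z$, and conclude by Steps 1 and 2.

\smallskip
\emph{Step 5: conclusion.} We fix $\ee$ so that $16\,C_1\ee<\tau^{N-2}$. Suppose that $\ker L^*$ contains a subspace $V$ of finite dimension $n\ge2n_0$. We give $V$ the Euclidean norm $\|\nabla v\|_2$. The seminorms $[\,\cdot\,]_{\tau^j}$ are nondecreasing in $j$ by Step 2. By Step 1 no $v\ne0$ annihilates all of them. So for large $j$ they are norms on $V$, and their unit balls $Q_j$ form a decreasing sequence of symmetric convex bodies.

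Let $Q\subset V$ be a symmetric convex body, $F$ a subspace and $\pi$ the orthogonal projection onto $F^\perp$. Then, with volumes taken in the appropriate dimensions,
\[
2^{-n}|Q\cap F|\,|\pi Q|\le|Q|\le2^n|Q\cap F|\,|\pi Q| .
\]
Indeed, every fibre of $Q$ lies in a translate of $2(Q\cap F)$, and every fibre over $\frac12\pi Q$ contains a translate of $\frac12(Q\cap F)$.

We use this with $F=F_{\tau^j}\cap V$, whose dimension is at least $n/2$. By \eqref{decay}, $Q_{j+1}\cap F\subset C_1\ee\,(Q_j\cap F)$. Therefore, for all large $j$,
\[
|Q_{j+1}|\le4^n(C_1\ee)^{n/2}|Q_j|=(16\,C_1\ee)^{n/2}|Q_j| .
\]
On the other hand \eqref{growth} gives $|Q_j|\ge c\,(\tau^{N-2})^{jn/2}$, with $c>0$ independent of $j$. Letting $j\to\infty$ we contradict the choice of $\ee$. Hence $\dim\ker L^*<2n_0$.
\end{proof}

\section{The Dirichlet problem for an arbitrary datum}\label{wp}

In this section $\Om$ is a Lipschitz domain, and we prove Theorem~\ref{T3}.

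\subsection{Balanced functions}
We say that $v\in W^{1,2}(\Om)\cap L^\infty(\Om)$ is \emph{balanced} if $L^*v=0$ in a neighbourhood of $\Sigma\cap\Om$ and no point of $\Sigma\cap\Om$ is a strict local extremum of $v$. This makes sense by Theorem~\ref{T1}(iii). Punctured balls are connected, so the second condition means that each $x_0\in\Sigma\cap\Om$ is a limit of points $x\ne x_0$ with $v(x)=v(x_0)$.

The next lemma is a ratio limit theorem of a kind known for operators of Fuchsian type \cite{Pi}.

\begin{lemma}\label{Lratio}
Let $v$ and $h$ be bounded solutions of the equation $L^*=0$ near $x_0\in\Sigma\cap\Om$. Assume that $v(x_0)=h(x_0)=0$ and that $h>0$ off $x_0$. Then $v/h$ has a finite limit at $x_0$.
\end{lemma}

\begin{proof}
For small $r$ let $m(r)$ and $M(r)$ be the minimum and the maximum of $v/h$ on $\partial B_r(x_0)$. The solutions $h_1=M(r)h-v$ and $h_2=v-m(r)h$ are continuous, nonnegative on $\partial B_r(x_0)$ and zero at $x_0$. By Proposition~\ref{Pmax}(ii) on annuli with shrinking inner radius, they are nonnegative in $B_r(x_0)$. So $m(r)\le v/h\le M(r)$ in the punctured ball.

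We have $h_1+h_2=(M(r)-m(r))h$. Thus $h_i\ge\frac12(M(r)-m(r))h$ at some point of $\partial B_{r/2}(x_0)$, for $i=1$ or $i=2$. By \eqref{hsph} for $h_i$ and for $h$, we get $h_i\ge c\,(M(r)-m(r))h$ on the whole sphere, with $c>0$ independent of $r$. Hence
\[
M(r/2)-m(r/2)\le(1-c)\,(M(r)-m(r)),
\]
and the claim follows.
\end{proof}

\begin{proposition}\label{Puniq}
If $v_1$ and $v_2$ are balanced and $v_1-v_2\in\ker L^*$, then $v_1=v_2$.
\end{proposition}

\begin{proof}
The function $y=v_1-v_2$ is bounded, hence continuous in $\Om$. By symmetry it is enough to exclude that $M:=\sup y>0$. We first show that in this case $y(x_0)=M$ for some $x_0\in\Sigma\cap\Om$.

For $M'>M$ let $z\in\Sub(\R^N)$ be given by \eqref{log} with $w=y_+$. Let $x\in\partial\Om$ and let $r$ be small. By \eqref{log} and \eqref{weak}, $\int_{B_{2r}(x)}|\nabla z|^2\le Cr^{N-2}$. Moreover $z=0$ on $B_{2r}(x)\setminus\Om$, which has measure at least $cr^N$. By the Poincar\'e inequality and Proposition~\ref{Psph}(a), $z\le C_2$ on a sphere $\partial B_s(x)$ with $r<s<2r$, where $C_2$ is independent of $r$ and $M'$. On this sphere $y_+\le(1-e^{-C_2})M'$. We fix $M'$ so that this number is less than $M$.

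Suppose that $y<M$ on $\Sigma\cap\Om$. Then there is $k\in(0,M)$ such that every point of $\Sigma$ is the centre of arbitrarily small spheres on which $y_+\le k$. We apply Proposition~\ref{Pmax}(ii) in a large ball deprived of the corresponding small balls. This gives $y\le k$ a.e., a contradiction. So $x_0$ exists.

The solution $h=M-y\ge0$ is not identically zero, because $y\in W^{1,2}_0(\Om)$. By the Harnack inequality it is positive in the connected set $\Om\setminus\Sigma$. By Lemma~\ref{Lratio}, the two quotients $(v_i-v_i(x_0))/h$ have a limit at $x_0$. Both limits are zero, since the $v_i$ are balanced. But the difference of the quotients is identically $-1$, a contradiction.
\end{proof}

\subsection{The case of bounded coefficient}
Let $E_n$ be a bounded field, and let $L_n$, $L_n^*$ be the corresponding operators. We recall the following facts from \cite[Chapter 8]{GT}. The operator $L_n^*$ satisfies the weak maximum principle. It is an isomorphism of $W^{1,2}_0(\Om)$ onto $W^{-1,2}(\Om)$, and so is its adjoint $L_n$. If $v\in W^{1,2}_0(\Om)$ and $L_n^*v$ is bounded, then $v$ is bounded and continuous. We put
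\[
If(x)=\int_\Om f(y)\,|x-y|^{2-N}\,dy .
\]

\begin{lemma}\label{Lbdd}
Let $K\subset\Om$ be a nonempty compact set on which $I(|E_n|^2)\le\lambda$. Let $\psi\in L^\infty(\Om)$ vanish outside $K$, and let $v\in W^{1,2}_0(\Om)$ solve $L_n^*v=\psi$. Then
\[
\|v\|_\infty+\|\nabla v\|_2\le C\|\psi\|_N,\qquad C=C(N,\beta,\Om,\lambda).
\]
\end{lemma}

\begin{proof}
By linearity we may assume $\psi\ge0$ and $\|\psi\|_N=1$. By the maximum principle, $v\ge0$ and $M=\sup v$ is attained at some $x_0\in K$. The function $w=\log\frac{M+1}{M+1-v}$ belongs to $W^{1,2}_0(\Om)$ and satisfies
\[
-\dv(\HH^T\nabla w)=\frac{\psi}{M+1-v}-\langle E_n,\nabla w\rangle-\langle\HH\nabla w,\nabla w\rangle\le\psi+\frac14|E_n|^2 .
\]
The Green function of $-\dv(\HH^T\nabla\,\cdot\,)$ is at most $C(N,\beta)|x-y|^{2-N}$, see \cite{GW}. Hence $w\le C\,I(\psi+|E_n|^2)$ at every point, both sides being continuous. At $x_0$ this reads $\log(M+1)\le C(1+\lambda)$.

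Testing the equation with $v$ we get $\|\nabla v\|_2^2\le M(\|E_n\|_2\|\nabla v\|_2+\|\psi\|_1)$. Since $\|E_n\|_2^2\le\lambda\,(\operatorname{diam}\Om)^{N-2}$, the proof is complete.
\end{proof}

\subsection{The approximating problems}
From now on $E_n$ are bounded fields converging to $E$ in $L^q(\Om)$, with $N-1<q<N$. In particular $E_n\to E$ in $L^2(\Om)$.

\begin{lemma}\label{Llim}
Let $v_n$ be bounded in $L^\infty(\Om)$ and let $v_n\rightharpoonup v$ in $W^{1,2}(\Om)$. If $L_n^*v_n=0$ in a fixed neighbourhood of $\Sigma\cap\Om$, then $v$ is balanced.
\end{lemma}

\begin{proof}
Clearly $L^*v=0$ in that neighbourhood. Suppose that $v$ has, say, a strict local maximum at $x_0\in\Sigma\cap\Om$. After scaling we may assume that $x_0=0$, that the equations hold in $B_2$, that $|v_n|\le1/2$, and that $k:=\sup_{\mathcal A}v<v(0)$. Then $w_n=(v_n-k)_+\to0$ in $L^2(\mathcal A)$. Proposition~\ref{Psph}(b), with $|E_n|$ in place of $b$, and the maximum principle for $L_n^*$ give
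\[
\sup_{B_1}w_n\le C\Big(R^{-\frac N2}\|w_n\|_{L^2(\mathcal A)}+R^{1-\frac{N-1}q}\|E_n\|_{L^q(\mathcal A)}\Big).
\]
We let $n\to\infty$ and then $R\to0$. We obtain $v\le k$ in $B_1$, a contradiction.
\end{proof}

For $g\in L^2(\Om)$ and $\lambda>0$ we put
\[
K_\lambda(g)=\{x\in\Om:\ I(g^2)(x)\le\lambda,\ \dist(x,\Sigma\cup\partial\Om)\ge1/\lambda\}.
\]
These sets are compact, because $I(g^2)$ is lower semicontinuous. As $\lambda\to\infty$ they exhaust $\Om$ up to a null set, because $I(g^2)\in L^1(\Om)$. Let $\mathcal T(g)$ be the space of bounded functions which vanish outside some $K_\lambda(g)$. If $g\ge b$, then $\mathcal T(g)\subset\mathcal T(b)$.

\begin{proposition}\label{Padj}
For every $\psi\in\mathcal T(b)$ there is exactly one balanced $v_\psi\in W^{1,2}_0(\Om)$ with $L^*v_\psi=\psi$. If $|E_n|\le g\in L^2(\Om)$ for all $n$ and $\psi\in\mathcal T(g)$, then $(L_n^*)^{-1}\psi\rightharpoonup v_\psi$ in $W^{1,2}_0(\Om)$.
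\end{proposition}

\begin{proof}
Uniqueness follows from Proposition~\ref{Puniq}. Under the assumptions of the second statement, $(L_n^*)^{-1}\psi$ is bounded in $W^{1,2}_0\cap L^\infty$ by Lemma~\ref{Lbdd}. Each of its weak limit points solves $L^*v=\psi$, and is balanced by Lemma~\ref{Llim}. This proves the second statement. The choice $E_n=E\chi_{\{b\le n\}}$, $g=b$ gives existence.
\end{proof}

\begin{definition}\label{defdual}
A measurable function $u$ is a \emph{duality solution} of Problem \eqref{Dir} if it is integrable on every $K_\lambda(b)$ and
\begin{equation}\label{dual}
\int_\Om u\,\psi=\langle\Phi,v_\psi\rangle\qquad\text{for all }\psi\in\mathcal T(b).
\end{equation}
\end{definition}

There is at most one such function, since the sets $K_\lambda(b)$ cover almost all of $\Om$.

\subsection{Passing to the limit}
Let $E_n$, $\Phi_n$ and $u_n$ be as in Theorem~\ref{T3}(i). We may assume $q<N$. Testing with $u_n/(1+|u_n|)$, as in \cite{Bo1}, we get
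\begin{equation}\label{logu}
\Big\|\frac{\nabla u_n}{1+|u_n|}\Big\|_2\le\|E_n\|_2+\|\Phi_n\|_{W^{-1,2}}\le C .
\end{equation}
So $\operatorname{sign}(u_n)\log(1+|u_n|)$ is bounded in $W^{1,2}_0(\Om)$. Hence every subsequence has a further subsequence along which $u_n$ converges a.e.\ to a finite function $\tilde u$, and $|E_n|\le g$ for a fixed $g\in L^2(\Om)$. Along it, for $\psi\in\mathcal T(g)$, Proposition~\ref{Padj} gives
\[
\int_\Om u_n\psi=\langle\Phi_n,(L_n^*)^{-1}\psi\rangle\to\langle\Phi,v_\psi\rangle .
\]
The same identity and Lemma~\ref{Lbdd} show that $u_n$ is bounded in $L^{N/(N-1)}(K_\lambda(g))$ for each $\lambda$. Therefore $u_n\to\tilde u$ in $L^1(K_\lambda(g))$, and $\tilde u$ satisfies \eqref{dual} for all $\psi\in\mathcal T(g)$.

For $E_n=E\chi_{\{b\le n\}}$ we can take $g=b$, and we obtain a duality solution $u$. For an arbitrary sequence we then have $\int(\tilde u-u)\psi=0$ for all $\psi\in\mathcal T(g)$, that is, $\tilde u=u$ a.e. So the whole sequence $u_n$ converges to $u$ in measure. By \eqref{logu}, $T_ku_n\rightharpoonup T_ku$ in $W^{1,2}_0(\Om)$. This proves existence and (i).

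To prove (ii), let $h=k+\|\varphi\|_\infty$ and $\zeta_n=T_k(u_n-\varphi)=T_k(T_hu_n-\varphi)$. Testing with $\zeta_n$ gives
\[
\int_\Om\langle\HH\nabla\zeta_n,\nabla\zeta_n\rangle+\int_\Om\langle\HH\nabla\varphi+E_nT_hu_n,\nabla\zeta_n\rangle=\langle\Phi_n,\zeta_n\rangle .
\]
Here $\zeta_n\rightharpoonup T_k(u-\varphi)$ in $W^{1,2}_0(\Om)$ and $E_nT_hu_n\to E\,T_hu$ in $L^2(\Om)$. By lower semicontinuity of the first integral we obtain \eqref{entropy}.

Finally we prove (iii). A finite energy solution $\bar u$ satisfies
\[
\int_\Om\bar u\,\psi=\langle L^*v_\psi,\bar u\rangle=\langle L\bar u,v_\psi\rangle=\langle\Phi,v_\psi\rangle
\]
for $\psi\in\mathcal T(b)$, so $\bar u=u$. Conversely, let $u\in W^{1,2}_0(\Om)$ and $\zeta\in C_0^\infty(\Om)$. In \eqref{entropy} we take $\varphi=T_hu\pm\zeta$ and $k>\|\zeta\|_\infty$, and let $h\to\infty$. We get $\langle Lu,\zeta\rangle=\langle\Phi,\zeta\rangle$. The proof of Theorem~\ref{T3} is complete. \qed

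\begin{remark}
The duality solution depends linearly on $\Phi$. By (i) and a diagonal argument, it also depends continuously, for the convergence in measure, on $(E,\Phi)\in L^{N,\infty}\times W^{-1,2}$, when $L^{N,\infty}$ is given the topology of $L^q$ with $N-1<q<N$.
\end{remark}

\begin{remark}
The maximum principle singles out one solution of the adjoint problem. Let $f\in W^{1,2}(\Om)\cap L^\infty(\Om)$. Then the problem $L^*v=0$, $v-f\in W^{1,2}_0(\Om)$ has exactly one bounded solution without strict local extrema. Indeed, the solutions $v_n$ of the approximating problems satisfy $|v_n|\le\|f\|_\infty$, and testing with $v_n-f$ bounds them in $W^{1,2}(\Om)$. Lemma~\ref{Llim} and the Harnack inequality give existence, and Proposition~\ref{Puniq} gives uniqueness.
\end{remark}

\end{document}
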